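\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Av}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\oV}{\overline{V}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\rp}{\mathsf{rp}}
\newcommand{\rn}{\mathsf{rn}}
\newcommand{\dft}{\mathsf{def}}
\newcommand{\zer}{\mathsf{zer}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\emp}{\mathsf{emp}}

\title{Arnold's Triangles and the Askey--Wilson Moments}
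\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu and Fu refined Arnold's double triangle for the Springer numbers to an array of polynomials whose row sums give the derivative polynomials of $\tan x$ and $\sec x$. We insert a factor $q$ into one of their recurrence relations, and we replace the zero that starts each row by a linear combination of three boundary entries. The resulting array still has constant coefficients, and it calculates the Askey--Wilson moments with all five parameters free. Special cases are arrays for the $q$-derivative polynomials of $\tan x$ and of every power of $\sec x$. We realize all entries of the array by signed permutations. We also determine the scope of the method: the sequences obtained from arbitrary linear boundary rules with constant coefficients are exactly the moment sequences of the semiclassical functionals on the Askey--Wilson lattice.
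\end{abstract}

\maketitle

\section{Introduction}

The Euler numbers, whose exponential generating function is $\tan x+\sec x$, can be calculated by additions alone. In Seidel's triangle each new row starts with a zero and continues with the partial sums of the preceding row, read backwards. Entringer showed that the entries count alternating permutations according to the first letter (see \cite{MSY}).

Arnold \cite{Arnold} found a signed version of this triangle. Let $B_n$ be the set of words $\sigma=(\sigma_1,\dots,\sigma_n)$ of integers such that $(|\sigma_1|,\dots,|\sigma_n|)$ is a permutation of $\{1,\dots,n\}$. Let $\SSS_n\subset B_n$ be the set of \emph{snakes}, defined by $\sigma_1>\sigma_2<\sigma_3>\cdots$. Arnold's double triangle $(v_{n,k})$, $1\le|k|\le n$, counts the snakes with $\sigma_1=k$. The two halves of its $n$th row add up to the Springer numbers of types $B_n$ and $D_n$. Hoffman \cite{Hoffman} expressed these two numbers as $Q_n(1)$ and $P_n(1)-Q_n(1)$, where
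\[
\frac{d^n}{dx^n}\tan x=P_n(\tan x),\qquad \frac{d^n}{dx^n}\sec x=Q_n(\tan x)\sec x .
\]

This paper is about the arrays $(V_{n,k})$, $1\le |k|\le n$, that satisfy
\begin{equation}\label{eqn:bulk}
\begin{aligned}
V_{n,-k}&=q\,V_{n,-k-1}+t^{-1}V_{n-1,k} &&(n>k\ge1),\\
V_{n,1}&=t^2\,V_{n,-1} &&(n\ge1),\\
V_{n,k}&=V_{n,k-1}+t\,V_{n-1,-k+1} &&(n\ge k>1).
\end{aligned}
\end{equation}
Arnold's relations are the case $q=t=1$. Eu and Fu introduced the case $q=1$ and proved the following result \cite[Theorem 1.2]{EF}.

\begin{thm}\label{thm:EF} {\rm (Eu--Fu).} Let $q=1$, $V_{1,-1}=1$, and $V_{n,-n}=0$ for $n\ge2$. Then
\[
\frac1t\sum_{k=1}^nV_{n,k}=Q_n(t)\quad\mbox{and}\quad \sum_{k=1}^nV_{n,-k}=P_n(t)-tQ_n(t).
\]
\end{thm}

Eu and Fu realized their polynomials by trees and by signed Simsun permutations, which settled a conjecture of Shin and Zeng \cite{SZ}. Eu and Kao \cite{EK} gave three more realizations of the same array.

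The polynomials $P_n$ and $Q_n$ belong to a much larger family. Write $[r]_q=(1-q^r)/(1-q)$, and let $D$ be the $q$-derivative, $Dt^m=[m]_qt^{m-1}$. Josuat-Verg\`es \cite{JV} defined $Q^{(r)}_n=Q^{(r)}_n(q,t)$ by
\begin{equation}\label{eqn:Qr}
Q^{(r)}_0=1,\qquad Q^{(r)}_{n+1}=(1+q^rt^2)\,DQ^{(r)}_n+[r]_q\,t\,Q^{(r)}_n .
\end{equation}
At $q=1$ these are the derivative polynomials of $\sec^r x$. The cases $r=1,2$ are the polynomials $Q_n(q,t)$ and $R_n(q,t)$ of \cite[Section 6]{EF}, where $P_n(q,t):=((1+t^2)D)^n\,t$ is also studied.

Josuat-Verg\`es showed that the $Q_n^{(r)}$ are special \emph{Askey--Wilson moments}. We use the notation $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b,\dots;q)_n=(a;q)_n(b;q)_n\cdots$. For $0<q<1$, $a,b,c,d\in(-1,1)$ and $z=e^{i\theta}$, let
\[
w(\theta)=\frac{(z^2,z^{-2};q)_\infty}{(az,a/z,bz,b/z,cz,c/z,dz,d/z;q)_\infty},
\]
\[
\mu_n(a,b,c,d)=\int_0^\pi(2\cos\theta)^n\,w(\theta)\,d\theta\Big/\int_0^\pi w(\theta)\,d\theta .
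\]
The moment $\mu_n$ is a rational function of $a,b,c,d,q$. It has been described by staircase tableaux \cite{CW,CSSW}, by Motzkin paths and matchings \cite{KS}, and by lecture hall graphs \cite{CJKK}. For the parameters $(a,-a,c,-c)$, Cho \cite{Cho} recently found a positive recurrence, and thereby proved a conjecture of Kim and Stanton. As far as we know, no array of Arnold's type, with coefficients independent of $n$ and $k$, has been given for $\mu_n$, or even for the family $Q^{(r)}_n(q,t)$.

We show that \eqref{eqn:bulk} calculates all of these moments. Keep $V_{1,-1}=1$, and replace the condition $V_{n,-n}=0$ by the \emph{turning rule}
\begin{equation}\label{eqn:turn}
V_{n,-n}=\alpha\,t^{-1}V_{n-1,n-1}+\beta\,V_{n-1,-n+1}+\gamma\,t^{-1}V_{n,n}\qquad(n\ge2).
\end{equation}
The last term closes each row into a cycle. The array is nevertheless uniquely determined (Lemma \ref{lem:cycle}). Define $M_n=M_n(t;\alpha,\beta,\gamma)$ by
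\begin{equation}\label{eqn:M}
M_0=1,\qquad M_{n+1}(t)=(1+t^2)\,DM_n(t)+\frac{\alpha t+\beta}{1-\gamma t}\,M_n(qt),
\end{equation}
and put
\begin{equation}\label{eqn:N}
N_n=q^{n/2}M_n\big(q^{-1/2}t;\ 1+q\alpha,\ q^{1/2}(\beta+\gamma),\ q^{3/2}\gamma\big).
\end{equation}
For instance, if $q=1$ and $\gamma=0$, then the $n$th derivative of $e^{\beta x}\sec^\alpha x$ is $M_n(\tan x)\,e^{\beta x}\sec^\alpha x$. Here is our main result.

\begin{thm}\label{thm:main} Let $(V_{n,k})$ be defined by \eqref{eqn:bulk}, \eqref{eqn:turn} and $V_{1,-1}=1$. For $n\ge1$ the following hold.
\begin{enumerate}
\item[(i)] The central and outer entries satisfy
\[
V_{n+1,-1}=N_n\quad\mbox{and}\quad \alpha\,t^{-1}V_{n,n}+\beta\,V_{n,-n}=(1-\gamma t)M_n .
\]
\item[(ii)] If $\alpha+\beta\gamma\ne0$, the two halves of the $n$th row have the sums
\begin{align*}
\frac1t\sum_{k=1}^nq^{k-1}V_{n,k}&=N_n-q^n(1-\gamma t)\,\frac{\alpha M_n+\gamma M_{n+1}}{\alpha+\beta\gamma},\\
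\sum_{k=1}^nV_{n,-k}&=(1-\gamma t)\,\frac{M_{n+1}-\beta M_n}{\alpha+\beta\gamma}-tN_n .
\end{align*}
\item[(iii)] For arbitrary $a,b,c,d$, let
\begin{equation}\label{eqn:param}
\alpha=\frac{1-ab-ac-bc}{1-q},\quad \beta=\frac{a+b+c-abc}{1-q},\quad\gamma=abc,\quad t=d .
\end{equation}
Then, as rational functions,
\[
M_n=\frac{\mu_n(a,b,c,d)}{(1-q)^n},\qquad
N_n=\frac{q^{n/2}\mu_n(q^{1/2}a,\,q^{1/2}b,\,q^{1/2}c,\,q^{-1/2}d)}{(1-q)^n}.
\]
\end{enumerate}
\end{thm}

The derivative polynomials appear when $\beta=\gamma=0$.

\begin{cor}\label{cor:derivative} Let $\beta=\gamma=0$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $\alpha=[r]_q$, then
\[
V_{n+1,-n-1}=Q^{(r)}_n(q,t)\quad\mbox{and}\quad V_{n+1,-1}=q^{n/2}Q^{(r+1)}_n(q,q^{-1/2}t).
\]
\item[(ii)] If $\alpha=0$ and $\widetilde Q_n:=q^{n/2}Q_n(q,q^{-1/2}t)$, then
\[
\frac1t\sum_{k=1}^nq^{k-1}V_{n,k}=\widetilde Q_n\quad\mbox{and}\quad\sum_{k=1}^nV_{n,-k}=P_n(q,t)-t\,\widetilde Q_n .
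\]
\end{enumerate}
\end{cor}

Thus Theorem \ref{thm:EF} is the case $(q,\alpha,\beta,\gamma)=(1,0,0,0)$. Table \ref{tab:array} shows the first rows of the array in Corollary \ref{cor:derivative}(i). For $r=2$, the fourth row starts with
\[
V_{4,-4}=(2+5q+5q^2+3q^3+q^4)\,t+[2]_q[3]_q[4]_q\,t^3=R_3(q,t).
\]

\begin{table}[ht]
\caption{The entries $V_{n,k}$ for $\alpha=[r]_q$, $\beta=\gamma=0$. Here $\alpha_j=[r+j]_q$.}
{\footnotesize
\begin{tabular}{c|ccc}\hline
$n\backslash k$&$-3$&$-2$&$-1$\\ \hline
1&&&$1$\\
2&&$\alpha t$&$\alpha_1t$\\
3&$\alpha+\alpha\alpha_1t^2$&$\alpha_1+\alpha_1^2t^2$&$q\alpha_1+\alpha_1\alpha_2t^2$\\ \hline\hline
$n\backslash k$&$1$&$2$&$3$\\ \hline
1&$t^2$&&\\
2&$\alpha_1t^3$&$t+\alpha_1t^3$&\\
3&$q\alpha_1t^2+\alpha_1\alpha_2t^4$&$[2]_q\alpha_1t^2+\alpha_1\alpha_2t^4$&$(\alpha+[2]_q\alpha_1)t^2+\alpha_1\alpha_2t^4$\\ \hline
\end{tabular}}
\label{tab:array}
\end{table}

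We have two further aims. The first is to extend Arnold's enumeration of snakes to the whole array, with all five parameters. The second is a converse to Theorem \ref{thm:main}, which describes everything that \eqref{eqn:bulk} can calculate under a linear turning rule of any order.

\section{Preliminaries and Main results}

It is convenient to write $\oV_{n,k}=V_{n,k}$ for $k<0$ and $\oV_{n,k}=t^{-1}V_{n,k}$ for $k>0$.

\subsection{Signed permutations as snakes on a circle}
Every signed permutation can be drawn as a snake on the circle $\RR\cup\{\infty\}$, if steps are allowed to pass through $\infty$. For $\sigma\in B_m$, put $\sigma_{m+1}=0$ and $\epsilon_i=(-1)^{i-1}$. For $1\le i\le m$, let $I_i$ be the open arc of the circle that runs in the increasing direction from $\epsilon_i\sigma_{i+1}$ to $\epsilon_i\sigma_i$. Thus $\infty\in I_i$ exactly when the pair $(\sigma_i,\sigma_{i+1})$ violates the pattern $\sigma_1>\sigma_2<\sigma_3>\cdots$. A position $i\le m$ is a \emph{record} if $|\sigma_i|>|\sigma_j|$ for all $j>i$.

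\begin{defi} For $\sigma\in B_m$, let
\begin{align*}
\rp(\sigma)&=\#\{i\ge2: i\mbox{ is a record},\ \epsilon_i\sigma_i>0\},\\
\rn(\sigma)&=\#\{i\ge2: i\mbox{ is a record},\ \epsilon_i\sigma_i<0\},\\
\dft(\sigma)&=\#\{i: i\mbox{ is not a record},\ \infty\in I_i\},\\
\zer(\sigma)&=\#\{i:0\in I_i\},\\
\pat(\sigma)&=\#\{(i,j): i<j\le m,\ -|\sigma_j|\in I_i,\ |\sigma_j|<\textstyle\max_{l>i}|\sigma_l|\}.
\end{align*}
The \emph{weight} of $\sigma$ is $\wt(\sigma)=\alpha^{\rp(\sigma)}\beta^{\rn(\sigma)}\gamma^{\dft(\sigma)}t^{\zer(\sigma)}q^{\pat(\sigma)}$.
\end{defi}

The statistic $\dft$ is a variant of Chebikin's alternating descents \cite{Chebikin}. The statistic $\pat$ is a signed version of the pattern $31$-$2$, which gives $q$-Euler numbers on alternating permutations \cite{Chebikin,JV0}. Eu, Fu, Hsu and Liao \cite{EFHL} interpreted $Q_n(q,t)$ and $R_n(q,t)$ by sign changes and patterns in snakes, using weighted Motzkin paths.

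\begin{thm}\label{thm:signed} For $1\le|k|\le n$, we have
\begin{align}
\sum_{\sigma\in B_{n+1},\ \sigma_1=k}\wt(\sigma)&=(\alpha+\beta\gamma)\,(q\gamma t;q)_{n-1}\,\oV_{n,k},\label{eqn:signed-1}\\
\sum_{\sigma\in B_{n+1},\ \sigma_1=n+1}\wt(\sigma)&=(\gamma t;q)_n\,M_n .\label{eqn:signed-2}
\end{align}
\end{thm}

By Theorem \ref{thm:main}(iii), equation \eqref{eqn:signed-2} expresses $(abcd;q)_n\,\mu_n/(1-q)^n$ as a sum of $2^nn!$ monomials in $q$ and the parameters \eqref{eqn:param}. Equation \eqref{eqn:signed-1} contains the following $(q,t)$-analogue of Arnold's theorem.

\begin{cor}\label{cor:snakes} Let $\alpha=\beta=\gamma=0$. For $1\le|k|\le n$, we have
\[
\oV_{n,k}=\sum_{\sigma\in\SSS_n,\ \sigma_1=k}t^{\mathsf{sc}(\sigma)}q^{\mathsf{p}(\sigma)} .
\]
Here $\mathsf{sc}(\sigma)$ is the number of sign changes in $\sigma_1,\dots,\sigma_n,(-1)^n(n+1)$, and $\mathsf{p}(\sigma)$ is the number of pairs $i<j\le n$ such that $(-1)^i|\sigma_j|$ lies strictly between $\sigma_i$ and $\sigma_{i+1}$.
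\end{cor}

\subsection{Increasing forests with empty leaves}
For $\gamma=0$, the increasing trees of \cite{JV,EF} extend as follows. An unlabelled leaf is called \emph{empty}. Start with a tree, called the \emph{main tree}, that consists of one empty leaf. For $j=1,\dots,n$, perform one of the following steps.
\begin{itemize}
\item Label an empty leaf with $j$, and give it either no child or two empty children.
\item Add a new component on the far left. Its root is labelled $j$ and has either no child or one empty child.
\end{itemize}
Let $\G_n$ be the set of plane forests obtained in this way. The labels of a forest $\pi\in\G_n$ determine its sequence of steps. Let $h_j$ be the number of empty leaves that exist just before step $j$ and lie to the right of the node labelled in this step. Define
\[
\wt(\pi)=\alpha^{r_1}\beta^{r_0}\,t^{\emp(\pi)}\,q^{h_1+\cdots+h_n},
\]
where $\emp(\pi)$ is the number of empty leaves, and $r_i$ is the number of added roots with $i$ children. The exponent of $q$ is the mirror image of the weight used in \cite[Section 6]{EF}.

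Let $\G^\ast_{n,m}$ be the set of forests in $\G_n$ in which the rightmost leaf of the main tree has label $m$. Let $\G^\circ_{n,m}$ be the set of those in which this leaf is empty and its parent has label $m$.

\begin{thm}\label{thm:forests} Let $\gamma=0$. For $1\le k\le n$, we have
\[
q^{k-1}V_{n,k}=\sum_{\pi\in\G^\circ_{n,n-k+1}}\wt(\pi)\quad\mbox{and}\quad V_{n,-k}=\sum_{\pi\in\G^\ast_{n,n-k+1}}\wt(\pi).
\]
\end{thm}

The case $q=1$, $\alpha=\beta=0$ is \cite[Theorem 2.2]{EF}.

\subsection{Turning rules and Pearson equations}\label{sec:rules}
Now let $q,t$ be nonzero complex numbers. An \emph{Arnold array} is any array of complex numbers that satisfies \eqref{eqn:bulk}. Its \emph{central functional} is the linear map $\N:\CC[y]\to\CC$ with $\N(y^n)=V_{n+1,-1}$ for $n\ge0$. The array obeys a \emph{turning rule of order $s$} if there are constants $\phi_i,\psi_i$, not all zero, such that
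\begin{equation}\label{eqn:rule-s}
\sum_{i=0}^s\big(\phi_i\,\oV_{n+i,-n-i}+\psi_i\,\oV_{n+i,n+i}\big)=0\qquad\mbox{for all }n\ge1 .
\end{equation}
Thus \eqref{eqn:turn} is the general rule of order $1$ with $\phi_1\neq0$.

Following Magnus \cite{Magnus}, we describe a lattice by a conic. Let $x_+$ and $x_-$ be the two roots of
\[
(x-y)(y-qx)=1,
\]
regarded as an equation in $x$. For a polynomial $g$, the expressions
\[
\DD g=\frac{g(x_+)-g(x_-)}{x_+-x_-},\qquad \Av g=\frac{g(x_+)+g(x_-)}2
\]
are polynomials in $y$. For $q\neq1$, the conic has the parametrization
\[
y=\frac{q^{1/2}(z+z^{-1})}{1-q},\qquad x_\pm=\frac{q^{\pm1/2}z+q^{\mp1/2}z^{-1}}{1-q}.
\]
So $\DD$ and $\Av$ are the Askey--Wilson divided difference and averaging operators, up to scaling. For $q=1$ we get the linear lattice $x_\pm=y\pm\sqrt{-1}$.

A \emph{Pearson equation of degree $s$} for $\N$ is an identity
\begin{equation}\label{eqn:Pearson}
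\N\big(\Phi\,\DD g+\Psi\,\Av g\big)=0\qquad\mbox{for all polynomials }g,
\end{equation}
where $\Phi,\Psi\in\CC[y]$ are not both zero, $\deg\Phi\le s+1$ and $\deg\Psi\le s$. For $s=1$ this is the equation of the classical orthogonal polynomials on the lattice \cite{CMP}. A functional that satisfies \eqref{eqn:Pearson} for some $s$ is called \emph{semiclassical} (cf.\ \cite{Magnus,Witte}). We do not require its Hankel determinants to be nonzero.

\begin{thm}\label{thm:converse} Let $qt\ne0$ and $(q,t^2)\ne(1,-1)$. Every linear functional $\N$ on $\CC[y]$ is the central functional of exactly one Arnold array. This array obeys a turning rule if and only if $\N$ is semiclassical. More precisely:
\begin{enumerate}
\item[(i)] a turning rule of order $s$ implies a Pearson equation of degree $s$;
\item[(ii)] a Pearson equation of degree $s$ implies a turning rule of order $s+1$.
\end{enumerate}
\end{thm}

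In particular, no rule of order $1$ leads beyond the classical Pearson equation. In this sense the range of Theorem \ref{thm:main} is best possible.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:derivative}}

In this section $q$ and $t$ are indeterminates, $\FF$ is a field containing $\mathbb{Q}(q^{1/2})$, and $\alpha,\beta,\gamma\in\FF$. We work in the field $\FF((t))$.

\subsection{Solving one row}
Let $\Gamma_n$ be the directed cycle with weighted edges
\[
-n\xrightarrow{\ q\ }\cdots\xrightarrow{\ q\ }-2\xrightarrow{\ q\ }-1\xrightarrow{\ t\ }1\xrightarrow{\ 1\ }2\xrightarrow{\ 1\ }\cdots\xrightarrow{\ 1\ }n\xrightarrow{\ \gamma\ }-n .
\]
Let $\omega_n(j,k)$ be the product of the weights on the shortest directed path from $j$ to $k$, with $\omega_n(k,k)=1$. Put $j^\ast=-j$ for $j>0$, and $j^\ast=1-j$ for $j<0$.

\begin{lem}\label{lem:cycle} There is exactly one array with $V_{1,-1}=1$ that satisfies \eqref{eqn:bulk} and \eqref{eqn:turn}. For $n\ge2$ it satisfies
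\begin{equation}\label{eqn:cycle}
(1-q^{n-1}\gamma t)\,\oV_{n,k}=\sum_{1\le|j|<n}\omega_n(j^\ast,k)\,\oV_{n-1,j}+\omega_n(-n,k)\,C_{n-1},
\end{equation}
where $C_m:=\alpha\oV_{m,m}+\beta\oV_{m,-m}$.
\end{lem}

\begin{proof} The first row is $\oV_{1,-1}=1$, $\oV_{1,1}=t$. For $n\ge2$, there is one relation for each edge $l\to k$ of $\Gamma_n$, namely
\[
\oV_{n,k}=\omega_n(l,k)\,\oV_{n,l}+S_k .
\]
Here $S_{-n}=C_{n-1}$, $S_1=0$, and $S_{j^\ast}=\oV_{n-1,j}$ for $1\le|j|<n$. The product of all edge weights is $q^{n-1}\gamma t$. Hence this linear system has determinant $1-q^{n-1}\gamma t\ne0$. Substituting the relations into one another once around the cycle gives \eqref{eqn:cycle}.
\end{proof}

For example, the case $n=2$, $k=-1$ of \eqref{eqn:cycle} gives
\begin{equation}\label{eqn:V2}
V_{2,-1}=\frac{(1+q\alpha)t+q(\beta+\gamma)}{1-q\gamma t}.
\end{equation}

\subsection{The array in terms of two operators}
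Let $U$ be multiplication by $t$, and let $(Kh)(t)=h(qt)$. We use the elementary identities
\begin{equation}\label{eqn:elementary}
DU=qUD+1,\qquad 1-K=(1-q)UD,\qquad D(gh)=g\,Dh+(Dg)(Kh).
\end{equation}
Define $X=(1+t^2)D$ and $Y=qX+U$. The first identity in \eqref{eqn:elementary} gives $XU=qUX+1+U^2$, that is,
\begin{equation}\label{eqn:XU}
XU=UY+1 .
\end{equation}
The second identity gives $Y=(q+t^2)D+UK$. The third identity then yields
\begin{equation}\label{eqn:Leibniz}
X(gh)=g\,Xh+(Xg)(Kh),\qquad Y(gh)=g\,(q+t^2)Dh+(Yg)(Kh).
\end{equation}

Let $G\in\FF[[t]]$ be the series with $G(0)=1$ and
\begin{equation}\label{eqn:G}
XG=\frac{\alpha t+\beta}{1-\gamma t}\,G .
\end{equation}
It exists because \eqref{eqn:G} expresses $[m+1]_q$ times the coefficient of $t^{m+1}$ in $G$ by the earlier coefficients. Put $f=G/(1-\gamma t)$. Then \eqref{eqn:G} becomes
\begin{equation}\label{eqn:f}
Xf=\alpha\,Uf+\beta f+\gamma\,XUf .
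\end{equation}

\begin{pro}\label{pro:operator} For $1\le k\le n$, we have
\[
\oV_{n,-k}=f^{-1}X^{k-1}Y^{n-k}f\quad\mbox{and}\quad \oV_{n,k}=f^{-1}X^{k-1}UY^{n-k}f .
\]
\end{pro}

\begin{proof} By Lemma \ref{lem:cycle}, it suffices to show that the right-hand sides satisfy the defining relations. The conditions $\oV_{1,-1}=1$ and $\oV_{n,1}=t\oV_{n,-1}$ are immediate. For $n>k\ge1$, the definition of $Y$ gives
\[
X^{k-1}Y^{n-k}=q\,X^{k}Y^{n-k-1}+X^{k-1}UY^{n-1-k},
\]
which is the first relation in \eqref{eqn:bulk}. For $n\ge k>1$, equation \eqref{eqn:XU} gives
\[
X^{k-1}UY^{n-k}=X^{k-2}UY^{n-k+1}+X^{k-2}Y^{n-k},
\]
which is the third relation. Applying $X^{n-2}$ to \eqref{eqn:f} gives the turning rule \eqref{eqn:turn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
By \eqref{eqn:Leibniz}, \eqref{eqn:G} and \eqref{eqn:M}, we have $X(GM_n)=GM_{n+1}$. Hence $X^nG=GM_n$. Since $G=f-\gamma Uf$, Proposition \ref{pro:operator} gives
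\begin{equation}\label{eqn:outer-1}
\oV_{n+1,-n-1}-\gamma\oV_{n+1,n+1}=f^{-1}X^nG=(1-\gamma t)M_n\qquad(n\ge0).
\end{equation}
For $n\ge1$, the left-hand side equals $C_n$ by the turning rule. Thus
\begin{equation}\label{eqn:outer-2}
C_n=\alpha\oV_{n,n}+\beta\oV_{n,-n}=(1-\gamma t)M_n\qquad(n\ge1),
\end{equation}
which is the second assertion of (i).

Next, let $\nu_n=V_{n+1,-1}=f^{-1}Y^nf$. Applying \eqref{eqn:Leibniz} to the product $f\nu_n$, we obtain
\[
\nu_0=1,\qquad \nu_{n+1}=(q+t^2)D\nu_n+V_{2,-1}\,K\nu_n .
\]
Put $t=q^{1/2}\tau$, and let $D_\tau$ be the $q$-derivative in $\tau$. Then $(q+t^2)D=q^{1/2}(1+\tau^2)D_\tau$, and by \eqref{eqn:V2},
\[
V_{2,-1}=q^{1/2}\,\frac{(1+q\alpha)\tau+q^{1/2}(\beta+\gamma)}{1-q^{3/2}\gamma\tau}.
\]
So $q^{-n/2}\nu_n$ satisfies \eqref{eqn:M} with the arguments displayed in \eqref{eqn:N}. Hence $\nu_n=N_n$, and (i) is proved.

Iterating the first and the third relation of \eqref{eqn:bulk} along row $n+1$ gives
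\begin{equation}\label{eqn:telescoping}
\frac1t\sum_{k=1}^nq^{k-1}V_{n,k}=N_n-q^n\,\oV_{n+1,-n-1},\qquad
\sum_{k=1}^nV_{n,-k}=\oV_{n+1,n+1}-tN_n .
\end{equation}
Equation \eqref{eqn:outer-1}, together with \eqref{eqn:outer-2} for $n+1$, is a linear system for the two outer entries of row $n+1$. If $\alpha+\beta\gamma\neq0$, its solution is
\[
\oV_{n+1,-n-1}=(1-\gamma t)\frac{\alpha M_n+\gamma M_{n+1}}{\alpha+\beta\gamma},\qquad
\oV_{n+1,n+1}=(1-\gamma t)\frac{M_{n+1}-\beta M_n}{\alpha+\beta\gamma}.
\]
Substituting into \eqref{eqn:telescoping} proves (ii).
\end{proof}

\subsection{Identification of the moments}
We use the Askey--Wilson integral \cite{AW}: for $0<q<1$ and $a,b,c,d\in(-1,1)$,
\begin{equation}\label{eqn:AW}
\int_0^\pi w(\theta)\,d\theta=\frac{2\pi\,(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}.
\end{equation}
The argument is the standard one of shifting a single parameter (cf.\ \cite{Askey}). For $\beta=\gamma=0$, the formula for $M_n$ is due to Josuat-Verg\`es \cite[Section 2.3]{JV}.

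\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Both sides are rational functions, so we may take the parameters as in \eqref{eqn:AW}. Fix $a,b,c$, and write $w_t$ and $\mu_n(t)$ for the weight and the moment with $d=t\neq0$. Then $w_{qt}=(1-2t\cos\theta+t^2)\,w_t$, and by \eqref{eqn:AW},
\[
\rho:=\frac{\int_0^\pi w_{qt}\,d\theta}{\int_0^\pi w_t\,d\theta}=\frac{(1-at)(1-bt)(1-ct)}{1-abct}.
\]
Integrating $(2\cos\theta)^nw_{qt}$ therefore gives $\rho\,\mu_n(qt)=(1+t^2)\mu_n(t)-t\mu_{n+1}(t)$. Equivalently,
\[
t\mu_{n+1}(t)=(1+t^2)\big(\mu_n(t)-\mu_n(qt)\big)+(1+t^2-\rho)\,\mu_n(qt).
\]
By \eqref{eqn:param}, we have $1+t^2-\rho=(1-q)\,t\,(\alpha t+\beta)/(1-\gamma t)$. Dividing by $(1-q)^{n+1}t$ shows that $\mu_n/(1-q)^n$ satisfies \eqref{eqn:M}. This proves the formula for $M_n$.

Multiplying $a,b,c$ by $q^{1/2}$ in \eqref{eqn:param} changes $(\alpha,\beta,\gamma)$ into $(1+q\alpha,\,q^{1/2}(\beta+\gamma),\,q^{3/2}\gamma)$. The formula for $N_n$ now follows from \eqref{eqn:N}.
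\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:derivative}]
(i) By \eqref{eqn:elementary},
\[
(1+t^2)D+[r]_q\,UK=(1+q^rt^2)D+[r]_q\,U .
\]
Comparing \eqref{eqn:Qr} with \eqref{eqn:M}, we get $M_n(t;[r]_q,0,0)=Q^{(r)}_n(q,t)$. Now use \eqref{eqn:outer-1}, Theorem \ref{thm:main}(i), and $1+q[r]_q=[r+1]_q$.

(ii) Here $f=1$, so Proposition \ref{pro:operator} gives $\oV_{n+1,n+1}=X^nt=P_n(q,t)$. Moreover $\oV_{n+1,-n-1}=0$, and $N_n=\widetilde Q_n$ by the case $r=0$ of (i). The assertion follows from \eqref{eqn:telescoping}.
\end{proof}

By \eqref{eqn:M} and \eqref{eqn:cycle}, the coefficients of the power series $M_n$ and $V_{n,k}$ are polynomials in $q,\alpha,\beta,\gamma$. Hence Theorem \ref{thm:main}(i), (ii) and Corollary \ref{cor:derivative} remain valid at $q=1$, where $D=d/dt$.

\section{Signed permutations}

In this section we prove Theorem \ref{thm:signed}. As in the work of Entringer and Arnold, we delete the first letter. Put
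\[
W_{n,k}=(q\gamma t;q)_{n-1}\oV_{n,k},\qquad Z_n=(\gamma t;q)_nM_n .
\]

\begin{lem}\label{lem:WZ} We have $Z_0=1$, and for $1\le|k|\le n$,
\begin{align}
W_{n,k}&=\sum_{1\le|j|<n}\omega_n(j^\ast,k)\,W_{n-1,j}+\omega_n(-n,k)\,Z_{n-1},\label{eqn:W}\\
Z_n&=(\alpha+\beta\gamma)\,W_{n,n}+\beta\,(1-q^{n-1}\gamma t)\,Z_{n-1}.\label{eqn:Z}
\end{align}
\end{lem}

\begin{proof} For $n=1$, equation \eqref{eqn:W} says that $W_{1,-1}=1$ and $W_{1,1}=t$. For $n\ge2$, multiply \eqref{eqn:cycle} by $(q\gamma t;q)_{n-2}$ and use \eqref{eqn:outer-2}. Next, \eqref{eqn:outer-1} and \eqref{eqn:outer-2} give
\[
(1-\gamma t)M_n=(\alpha+\beta\gamma)\oV_{n,n}+\beta(1-\gamma t)M_{n-1}.
\]
Multiplying by $(q\gamma t;q)_{n-1}$ gives \eqref{eqn:Z}.
\end{proof}

Let $F_{m,k}$ be the sum of $\wt(\sigma)$ over all $\sigma\in B_m$ with $\sigma_1=k$. Note that $F_{1,1}=F_{1,-1}=1$.

\begin{pro}\label{pro:F} For $n\ge1$, the following relations hold.
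\begin{enumerate}
\item[(i)] $F_{n+1,-n-1}=F_{n+1,n+1}$.
\item[(ii)] For $1\le|k|\le n$,
\[
F_{n+1,k}=\sum_{1\le|j|<n}\omega_n(j^\ast,k)\,F_{n,j}+(\alpha+\beta\gamma)\,\omega_n(-n,k)\,F_{n,n}.
\]
\item[(iii)] $F_{n+1,n+1}=F_{n+1,n}+\beta\,(1-q^{n-1}\gamma t)\,F_{n,n}$.
\end{enumerate}
\end{pro}

\begin{proof} For a nonzero integer $k$, put $\hat k=k-\frac12$ if $k>0$, and $\hat k=k+\frac12$ if $k<0$. Fix $k$ with $1\le|k|\le n+1$. Choose an odd increasing bijection $\lambda$ of $\RR$ that fixes the integers $0,\dots,|k|-1$, sends $k$ to $\hat k$, and sends each integer $l>|k|$ to $l-1$. Put $\lambda(\infty)=\infty$.

For $\sigma\in B_{n+1}$ with $\sigma_1=k$, define $\sigma'_i=-\lambda(\sigma_{i+1})$ for $1\le i\le n$. The map $\sigma\mapsto\sigma'$ is a bijection onto $B_n$. Let $j=\sigma'_1$.

Since $\lambda(\epsilon_{i+1}\sigma_{l+1})=\epsilon_i\sigma'_l$ for all $i,l\geq 1$, the map $\lambda$ sends the arc $I_{i+1}$ of $\sigma$ onto the arc $I_i$ of $\sigma'$. Position $i+1$ is a record of $\sigma$ exactly when $i$ is a record of $\sigma'$, and $\epsilon_{i+1}\sigma_{i+1}$ has the sign of $\epsilon_i\sigma'_i$. Finally, $\lambda$ sends the arc $I_1$ of $\sigma$ onto the open increasing arc $J$ from $-j$ to $\hat k$. Hence $\wt(\sigma)$ is the product of $\wt(\sigma')$ and the following factors:
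\begin{itemize}
\item $q$ for each of the points $-1,\dots,-(n-1)$ that lies in $J$;
\item $t$ if $0\in J$;
\item $\gamma$ if $\infty\in J$ and $|k|\le n$;
\item $\alpha$ if $j=n$, and $\beta$ if $j=-n$.
\end{itemize}

(i) Changing $k$ from $n+1$ to $-n-1$ extends $J$ from $n+\frac12$ through $\infty$ to $-n-\frac12$. This changes none of the factors. So (i) holds, and $F_{n,-n}=F_{n,n}$ for all $n\ge1$.

(ii) Draw $\Gamma_n$ on the circle by placing each vertex $l$ at the point $\hat l$. The edges of weight $q$ then contain the points $-(n-1),\dots,-1$, one each. The edge of weight $t$ contains $0$. The edge of weight $\gamma$ contains $n$, $\infty$, $-n$, in this order. There are three cases.
\begin{itemize}
\item If $|j|<n$, the first vertex after the point $-j$ is $j^\ast$. The product of the factors is $\omega_n(j^\ast,k)$.
\item If $j=n$, the arc starts at the point $-n$ and reaches the vertex $-n$ without passing $\infty$. The product is $\alpha\,\omega_n(-n,k)$.
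\item If $j=-n$, the arc starts at the point $n$ and passes $\infty$ before it reaches the vertex $-n$. The product is $\beta\gamma\,\omega_n(-n,k)$.
\end{itemize}
Summing over $\sigma'$ gives (ii).

(iii) Compare $k=n+1$ with $k=n$. If $j\ne-n$, the two arcs are the intervals $(-j,n+\frac12)$ and $(-j,n-\frac12)$, and they give the same factors. If $j=-n$, the product of the factors is $\beta$ for $k=n+1$, and $\beta q^{n-1}\gamma t$ for $k=n$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
We have $F_{1,1}=Z_0$. Compare Proposition \ref{pro:F}(ii) with \eqref{eqn:W}, and Proposition \ref{pro:F}(iii) with \eqref{eqn:Z}. Induction on $n$ gives $F_{n+1,k}=(\alpha+\beta\gamma)W_{n,k}$ for $1\le|k|\le n$, and $F_{n+1,n+1}=Z_n$.
\end{proof}

\begin{exa} Table \ref{tab:weights} lists the eight signed permutations in $B_3$ that start with $3$. Their weights add up to
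\[
(1+t^2)(\alpha+\beta\gamma)+(\alpha t+\beta)(q\alpha t+\beta)=(1-\gamma t)(1-q\gamma t)\,M_2 .
\]
\end{exa}

\begin{table}[ht]
\caption{The weights in \eqref{eqn:signed-2} for $n=2$.}
\begin{tabular}{c|cccc}\hline
$\sigma$&$(3,1,2)$&$(3,-1,2)$&$(3,1,-2)$&$(3,-1,-2)$\\
$\wt(\sigma)$&$\alpha$&$\alpha t^2$&$\beta\gamma$&$\beta\gamma t^2$\\ \hline
$\sigma$&$(3,2,1)$&$(3,2,-1)$&$(3,-2,1)$&$(3,-2,-1)$\\
$\wt(\sigma)$&$\alpha\beta t$&$\beta^2$&$q\alpha^2t^2$&$q\alpha\beta t$\\ \hline
\end{tabular}
\label{tab:weights}
\end{table}

\begin{proof}[Proof of Corollary \ref{cor:snakes}]
Put $\beta=\gamma=0$ in \eqref{eqn:signed-1}, and take the coefficient of $\alpha^1$. The remaining $\sigma$ have $\rp(\sigma)=1$ and $\rn(\sigma)=\dft(\sigma)=0$. The last position is a record. So is the position of $\pm(n+1)$, which is not the first position. Hence these two positions coincide, $\sigma_{n+1}=(-1)^n(n+1)$, and there is no other record. The condition $\dft(\sigma)=0$ now says that $(\sigma_1,\dots,\sigma_n)\in\SSS_n$. All arcs are then real intervals, so $\zer$ and $\pat$ reduce to $\mathsf{sc}$ and $\mathsf{p}$.
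\end{proof}

\section{Increasing forests}

In this section we read the operators of Proposition \ref{pro:operator} as growth steps, following the method of \cite[Section 4]{JV} and \cite[Section 6]{EF}.

\begin{proof}[Proof of Theorem \ref{thm:forests}]
Since $\gamma=0$, we have $Xf=(\alpha t+\beta)f$. Put $X_1=X+(\alpha t+\beta)K$ and $Y_1=qX_1+U$. By \eqref{eqn:Leibniz}, $X(fh)=fX_1h$ and $Y(fh)=fY_1h$. Proposition \ref{pro:operator} thus becomes
\begin{equation}\label{eqn:X1}
V_{n,-k}=X_1^{k-1}Y_1^{n-k}1,\qquad V_{n,k}=t\,X_1^{k-1}UY_1^{n-k}1 .
\end{equation}
Note that
\[
X_1t^e=[e]_q\,(t^{e-1}+t^{e+1})+q^e(\alpha t^{e+1}+\beta t^e).
\]

Call the rightmost leaf of the main tree the \emph{last leaf}. During the construction of a forest, let the exponent $e$ of $t$ count the empty leaves other than the last leaf.

If the last leaf is labelled, then one step acts as $X_1$. Indeed, the $e$ empty leaves contribute $q^0,\dots,q^{e-1}$, from right to left, and a new component contributes $q^e$.

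If the last leaf is empty, then the steps that do not label it act as $qX_1$, because the last leaf lies to the right of the new node. The two steps that label it have $h_j=0$. The step that gives it two children acts as $U$, and the new last leaf is again empty. The step that gives it no child acts as the identity. In total, the steps that keep the last leaf empty act as $Y_1$.

A forest in $\G^\ast_{n,m}$ or $\G^\circ_{n,m}$ arises as follows. The first $m-1$ steps keep the last leaf empty. Step $m$ labels it, with no child or with two children, respectively. The remaining $n-m$ steps do not touch the last leaf. Therefore
\[
\sum_{\pi\in\G^\ast_{n,m}}\wt(\pi)=X_1^{n-m}Y_1^{m-1}1,\qquad
\sum_{\pi\in\G^\circ_{n,m}}\wt(\pi)=t\,(qX_1)^{n-m}\,UY_1^{m-1}1,
\]
where the extra factor $t$ counts the empty last leaf. Put $m=n-k+1$ and compare with \eqref{eqn:X1}.
\end{proof}

\begin{exa} The set $\G^\ast_{2,2}$ has three elements. The node $1$ is the root of the main tree, an added root with one child, or an isolated node. The weights are $t$, $q\alpha t$ and $q\beta$, in agreement with \eqref{eqn:V2}.
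\end{exa}

\section{Turning rules of arbitrary order}

In this section we prove Theorem \ref{thm:converse}, with $q$ and $t$ as in its statement. We regard the entries of an array as the values of a linear functional, a device that is classical for Seidel's triangle (cf.\ \cite{Dumont}). For $q\neq1$, the ring below is a ring of Laurent polynomials with two subrings of symmetric elements, as in the theory of nonsymmetric Askey--Wilson polynomials \cite{NS}.

\subsection{Arnold arrays as functionals on a conic}
Let
\[
\A=\CC[x,y]\big/\big((x-y)(y-qx)-1\big),\qquad u=y-qx .
\]
Then $u^{-1}=x-y$, and
\begin{equation}\label{eqn:quadratic}
u+qu^{-1}=(1-q)y,\qquad u+u^{-1}=(1-q)x .
\end{equation}
In the coordinates $(u,y)$ the defining relation is $u^2=(1-q)yu-q$. In the coordinates $(u,x)$ it is $u^2=(1-q)xu-1$. Hence $\{1,u\}$ is a basis of $\A$ over $\CC[y]$, and also over $\CC[x]$. Let $\A_s$ be the linear span of $y^i$ and $uy^i$ for $0\le i\le s$.

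\begin{lem}\label{lem:filtration} The elements $x^i$ and $ux^i$, $0\le i\le s$, form a basis of $\A_s$.
\end{lem}

\begin{proof} These elements are linearly independent. Let $\A'_s$ be their span. The first quadratic relation gives $u\A_i\subset\A_{i+1}$. Since $x=(y-u)/q$, we get $x\A_i\subset\A_{i+1}$. Thus $x^i\A_0\subset\A_i$, and $\A'_s\subset\A_s$. Both spaces have dimension $2s+2$.
\end{proof}

Given a functional $\N$ on $\CC[y]$, define $L:\A\to\CC$ by
\[
L(h_0+uh_1)=\N(h_0+th_1)\qquad(h_0,h_1\in\CC[y]).
\]

\begin{pro}\label{pro:functional} There is exactly one Arnold array with central functional $\N$. It is given by
\begin{equation}\label{eqn:entries}
\oV_{n,-k}=L(x^{k-1}y^{n-k}),\qquad \oV_{n,k}=L(ux^{k-1}y^{n-k})\qquad(1\le k\le n).
\end{equation}
\end{pro}

\begin{proof} The numbers \eqref{eqn:entries} satisfy the three relations of \eqref{eqn:bulk} because $y=qx+u$, $L(uy^i)=tL(y^i)$ and $xu=uy+1$, respectively. Their central functional is $\N$. For uniqueness, suppose that row $n-1$ and $V_{n,-1}$ are known. Since $q\neq0$, the first relation determines $V_{n,-2},\dots,V_{n,-n}$. The other two determine $V_{n,1},\dots,V_{n,n}$.
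\end{proof}

By Lemma \ref{lem:filtration} and \eqref{eqn:entries}, a turning rule of order $s$ is the same as a nonzero element $\ell=\sum_i(\phi_i+\psi_iu)x^i$ of $\A_s$ such that
\begin{equation}\label{eqn:rule-L}
L\big(\ell\,g(x)\big)=0\qquad\mbox{for all polynomials }g .
\end{equation}

\subsection{Passing to the Pearson equation}
Let $h\mapsto\bar h$ be the automorphism of $\A$ over $\CC[y]$ with $\bar u=qu^{-1}=(1-q)y-u$. Then $x+\bar x=(1+q)y/q$ and $x\bar x=(y^2+1)/q$, so $x$ and $\bar x$ play the roles of $x_+$ and $x_-$. Moreover,
\begin{equation}\label{eqn:difference}
x-\bar x=q^{-1}\big((1-q)y-2u\big).
\end{equation}
The square of this element is the nonzero polynomial $q^{-2}((1-q)^2y^2-4q)$, so it is not a zero divisor. Define
\[
\partial h=\frac{h-\bar h}{x-\bar x},\qquad\mbox{that is,}\qquad \partial(h_0+uh_1)=-qh_1 .
\]

By \eqref{eqn:difference}, every $H\in\A$ can be written uniquely as $H=\Phi+\frac12(x-\bar x)\Psi$ with $\Phi,\Psi\in\CC[y]$. The conditions $\deg\Phi\le s+1$ and $\deg\Psi\le s$ mean that $H\in\A_s+\CC y^{s+1}$. Directly from the definitions,
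\[
\partial\big(Hg(x)\big)=\Phi\,\DD g+\Psi\,\Av g .
\]
Hence a Pearson equation of degree $s$ is the same as a nonzero element $H\in\A_s+\CC y^{s+1}$ such that
\begin{equation}\label{eqn:Pearson-H}
\N\big(\partial(Hg(x))\big)=0\qquad\mbox{for all polynomials }g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The first assertion is Proposition \ref{pro:functional}. For $h=h_0+uh_1$, we have
\begin{equation}\label{eqn:product}
(t-\bar u)\,h=\big(th_0-(1-q)yh_0-qh_1\big)+u\,(h_0+th_1).
\end{equation}
It follows that
\begin{equation}\label{eqn:key}
\N\big(\partial((t-\bar u)h)\big)=-q\,L(h)\qquad(h\in\A).
\end{equation}
By \eqref{eqn:quadratic},
\[
(t-\bar u)(t-qu)=t^2+q^2-q(1-q)t\,x=:p(x).
\]
The hypotheses on $q$ and $t$ imply that $p$ is a nonzero polynomial. Since $\A$ is free over $\CC[x]$, neither $t-\bar u$ nor $t-qu$ is a zero divisor.

(i) Let $\ell\in\A_s$ be a nonzero solution of \eqref{eqn:rule-L}, and put $H=(t-\bar u)\ell$. Then $H\ne0$, and $H\in\A_s+\CC y^{s+1}$ by \eqref{eqn:product}. Equation \eqref{eqn:key} with $h=\ell g(x)$ gives \eqref{eqn:Pearson-H}.

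(ii) Let $H\in\A_s+\CC y^{s+1}$ be a nonzero solution of \eqref{eqn:Pearson-H}, and put $\ell=(t-qu)H$. Then $\ell\ne0$, and $\ell\in\A_{s+1}$ because $u\A_s\subset\A_{s+1}$. By \eqref{eqn:key},
\[
-q\,L\big(\ell g(x)\big)=\N\big(\partial(H\,p(x)g(x))\big)=0
\]
for all $g$. This is \eqref{eqn:rule-L}.
\end{proof}

\begin{rem} Let $q\ne1$. By \eqref{eqn:quadratic}, $\A=\CC[u,u^{-1}]$. The space $\A_s$ is spanned by $u^{-s},\dots,u^{s+1}$, and $\A_s+\CC y^{s+1}$ is spanned by $u^{-s-1},\dots,u^{s+1}$. If $H$ vanishes at $u=q/t$, then $\ell=H/(t-qu^{-1})$ lies in $\A_s$ and satisfies \eqref{eqn:rule-L}. The Pearson equation does not involve $t$. So, unless $H$ is a monomial in $u$, a suitable choice of $t$ lowers the order in Theorem \ref{thm:converse}(ii) from $s+1$ to $s$.
\end{rem}

\begin{rem} For the array of Theorem \ref{thm:main}, the central functional is the Askey--Wilson functional with moments $N_n$. Equations \eqref{eqn:entries} and \eqref{eqn:key} therefore express every entry of that array as the Askey--Wilson average of an explicit polynomial.
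\end{rem}

\section{Conclusion}

The interior relations of Arnold's double triangle encode the conic $(x-y)(y-qx)=1$, and the conditions at the centre and at the ends of the rows encode a Pearson equation. The boundary condition of Arnold and of Eu and Fu gives the derivative polynomials of $\tan x$ and $\sec x$. The rule \eqref{eqn:turn} gives all Askey--Wilson moments, and rules of arbitrary order give exactly the semiclassical moments.

Our combinatorial results concern rules of order $1$. The signed permutations cover all five parameters, while the forests require $\gamma=0$. We do not know a tree model for $\gamma\ne0$ that extends Theorem \ref{thm:forests}, nor a natural family of signed permutations for rules of higher order.

\end{document}
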